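# Model-independent bounds on the $H^\pm W^\mp Z^0$ vertex and its measurement from weak boson fusion at the Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the tree-level $H^\pm W^\mp Z^0$ vertex can be in a general renormalizable Higgs sector, without assuming custodial symmetry. Its total strength obeys an exact sum rule in terms of the rho parameter and the gauge couplings of doubly charged Higgs bosons. It can therefore be measured through same-sign $WW$ fusion, whatever the masses and decay modes of $H^\pm$ are. Perturbative unitarity bounds the form factor $F$ by $(m_W/m_Z)|F|\,m_{H^\pm}\le 944$ GeV for arbitrary multiplets. For any number of singlets, doublets and triplets with $\rho=1$, the bound becomes $\sqrt{8\pi/3}\,v=713$ GeV, and this constant is optimal.

## I. Introduction

The discovery of the 125 GeV Higgs boson at the Large Hadron Collider (LHC) has left open which isospin multiplets take part in electroweak symmetry breaking. The rho parameter is close to unity, but this does not single out doublets. The Georgi–Machacek (GM) model keeps $\rho=1$ with a real and a complex triplet by means of a custodial symmetry [1]. The same value is possible with potentials that lack this symmetry [2], or with a septet [3].

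The $H^\pm W^\mp Z^0$ vertex separates such models from those with only doublets, where it vanishes at the tree level [4]. We write the couplings of singly and doubly charged mass eigenstates as

$$
\mathcal L= g m_W\sum_l F_l\,H_l^+W^-_\mu Z^\mu+\frac{\sqrt2\,m_W^2}{v}\sum_k f_k\,H_k^{++}W^-_\mu W^{-\mu}+{\rm h.c.},
\tag{1}
$$

where $v=246$ GeV and phases are chosen so that $f_k\ge0$. In the GM model $c_W|F|=f=\sin\theta_H$, with $c_W=\cos\theta_W$.

Asakawa, Kanemura and Kanzaki simulated $H^\pm$ production via $WZ$ fusion [5]. For masses of 200–800 GeV they found that $|F|^2\gtrsim0.044$–$0.45$ is needed, depending on the mass and decay mode. Among the models they examined, only the GM model reached these values. The searches have since been carried out [6–8], and the ATLAS combination excludes $\sin\theta_H>0.10$–$0.36$ for masses of 200–1500 GeV [8]. That limit assumes degenerate $H^\pm$ and $H^{\pm\pm}$ which decay only into weak bosons. Loop-induced vertices have also been studied further [9].

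Less is known for general Higgs sectors. The sum rules of Gunion, Haber and Wudka relate $F$ and $f$ separately to the couplings of all neutral bosons [10]. A direct relation between $F$ and $f$ has been obtained under extra assumptions: either each neutral boson has equal $WW$ and $ZZ$ coupling modifiers [11], or a custodial symmetry is present [2,12].

The unitarity inequality of Ref. [11] for $|F|^2m_{H^\pm}^2$ contains a neutral-boson term of indefinite sign, so it does not by itself bound $F$. Logan and Rentala obtained a bound for custodially symmetric models [12]. Complete coupled-channel analyses have been performed for particular triplet potentials [13].

In this paper we extend the comparison of Ref. [5] from individual models to the tree-level vertex of every renormalizable Higgs sector with electroweak gauge group $SU(2)_L\times U(1)_Y$. We derive a sum rule, Eq. (7), which contains no neutral couplings. We then obtain a mass–coupling bound for arbitrary multiplets, Eq. (22), and the optimal bound for triplet sectors, Eq. (25). To our knowledge these three results are new. The work is analytic, and all collider sensitivities are taken from the literature.

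## II. Possible values of the $H^\pm W^\mp Z^0$ vertex in general Higgs sectors

### A. Couplings to weak bosons

We collect all scalars in a real, canonically normalized vector $\Phi$. Its vacuum expectation value (VEV) $u$ is electrically neutral. Let $t_a$ be the real antisymmetric isospin generators, with $T_a=it_a$ and $T_\pm=T_1\pm iT_2$. The charge is $Q=T_3+Y$.

Define $v_a=2|t_au|$. Then $v_1=v_2=v$, $\rho=v^2/v_3^2$ and $m_W^2/m_Z^2=\rho c_W^2$. The Goldstone directions $G_a=2t_au/v_a$ are orthonormal, and $P$ denotes the projector on their orthogonal complement.

With $V^a=(W^1,W^2,Z)$ and $m_a=(m_W,m_W,m_Z)$, the kinetic term gives

$$
\mathcal L=\frac1v\sum_{a,b}m_am_bV^a_\mu V^{b\mu}\,k_{ab}\cdot(\Phi-u),\qquad
k_{ab}=-\frac{2v}{v_av_b}P\{t_a,t_b\}u .
\tag{2}
$$

Terms containing $Q$ drop out, because $Q$ annihilates $u$ and preserves the Goldstone space. The vectors $k_{ab}$ split according to charge:

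- The vectors $(k_{11}+k_{22})/2$ and $k_{33}$ are neutral. Their components along a mass eigenstate $h_i$ are the usual modifiers $\kappa_W^i$ and $\kappa_Z^i$.
- The pair $k_{13},k_{23}$ has charge one. The projection of either on $H_l^\pm$ has length $(m_W/m_Z)|F_l|$.
- The pair $k_{12},(k_{11}-k_{22})/2$ has charge two. The projection of either on $H_k^{\pm\pm}$ has length $f_k$.

Since $\{T_1,T_2\}=(T_+^2-T_-^2)/2i$, the $f_k$ are also the components of the complex vector $K=\sqrt2\,T_+^2u/v$.

### B. Sum rule

Consider a multiplet of isospin $j$ whose neutral component is $|j,y\rangle$. By conjugating the multiplet if necessary, we take $y=|Y|\ge0$. Put

$$
p=j(j+1)-y^2,\qquad C_W=2p,\qquad C_Z=4y^2 .
$$

Let $\langle\cdots\rangle$ denote the sum over multiplets with weights $u_i^2/v^2$, where $u_i$ is the length of the VEV in the $i$-th multiplet. Then $\langle C_W\rangle=1$ and $\langle C_Z\rangle=1/\rho$.

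For the singly charged bosons we use $\|T_\pm|j,y\rangle\|^2=p\mp y$ and

$$
\{T_1,T_3\}|j,y\rangle=\tfrac12\left[(2y+1)T_++(2y-1)T_-\right]|j,y\rangle .
$$

These give

$$
|\{t_1,t_3\}u|^2=\frac{v^2}{4}\langle C_WC_Z+C_W-2C_Z\rangle,\qquad
|t_2u\cdot\{t_1,t_3\}u|=\frac{v^2}{4}|\langle C_W-C_Z\rangle| .
\tag{3}
$$

The overlaps with $t_1u$ and $t_3u$ vanish. Subtracting the Goldstone component, we recover the known result [10,11]

$$
c_W^2\sum_l|F_l|^2=\langle C_WC_Z\rangle-\langle C_Z\rangle^2=\frac{\rho-1}{\rho^2}+\langle C_Z(C_W-1)\rangle .
\tag{4}
$$

For the doubly charged bosons define

$$
d_\pm=\|T_\pm^2|j,y\rangle\|^2=(p\mp y)(p\mp3y-2).
$$

The real vector $u$ contains $|j,y\rangle$ and its conjugate with equal weights. Each multiplet thus contributes two pieces to $K$. One has hypercharge $-y$ and squared norm $d_+u_i^2/v^2$. The other has hypercharge $+y$ and squared norm $d_-u_i^2/v^2$. For $y=0$ they merge into one piece with the summed squared norm. Therefore

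$$
K^\dagger K=\langle d_-+d_+\rangle=\tfrac12\langle C_W^2-4C_W+3C_Z\rangle,
\tag{5}
$$

$$
K^\dagger YK=\langle y(d_--d_+)\rangle=\langle4y^2(2p-1)\rangle=\langle C_Z(C_W-1)\rangle .
\tag{6}
$$

Equation (6) equals the last term of Eq. (4), so that

$$
\boxed{\;c_W^2\sum_l|F_l|^2=\frac{\rho-1}{\rho^2}+\sum_{k,k'}f_k\,Y_{kk'}\,f_{k'}\;}
\tag{7}
$$

Here $Y_{kk'}$ is the hypercharge matrix of the $H_k^{++}$. It is observable, because their coupling to the $Z$ boson is $(g/c_W)(2c_W^2\delta_{kk'}-Y_{kk'})$. Equation (7) holds for any multiplets, mixings and CP phases.

### C. Values in several classes of models

If no doubly charged boson couples to $WW$, then $\sum|F_l|^2=(\rho-1)/(\rho c_W)^2$ exactly. For a tree-level deviation $|\rho-1|\le10^{-3}$, this is at most $1.3\times10^{-3}$.

From now on we call a model a *triplet sector* if all multiplets with a VEV have $j\le1$. In that case $K$ has hypercharge one, and the last term of Eq. (7) is $\sum f_k^2$. In the doublet–septet model it is $2f^2$. The different ratios found in Refs. [12] and [11] are thus both values of a mean hypercharge.

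More generally, let $j_{\max}\ge1$ and $y_{\max}$ be the largest values among multiplets with a VEV. At $\rho=1$,

$$
\frac{2}{j_{\max}(j_{\max}+1)}\sum_kf_k^2\;\le\; c_W^2\sum_l|F_l|^2\;\le\; y_{\max}\sum_kf_k^2 .
\tag{8}
$$

The upper bound is immediate from Eq. (7). For the lower bound, set $\eta=2/[j_{\max}(j_{\max}+1)]$ and use

$$
C_Z(C_W-1)+2(1-\eta)(C_W-C_Z)-\eta(d_-+d_+)
=C_Z\Big(C_W-3+\frac\eta2\Big)+C_W\Big(2-\frac{\eta C_W}{2}\Big).
$$

The right side vanishes for $(C_W,C_Z)=(0,0)$, $(1,1)$ and $(2,4)$. Every other multiplet has $3\le C_W\le4/\eta$, so both terms are nonnegative. Averaging, with $\langle C_W-C_Z\rangle=0$, proves the bound.

Finally, let $s_H^2=1-c_H^2$ be the share of $v^2$ carried by multiplets other than doublets. All multiplets with $j\ge1$ have $C_W\ge2$. At $\rho=1$, Eq. (4) then gives

$$
s_H^2\le c_W^2\sum_l|F_l|^2 ,
\tag{9}
$$

with equality in triplet sectors.

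## III. Unitarity bounds

### A. Goldstone boson scattering

Let the potential $V$ be a gauge-invariant polynomial of degree at most four with a local minimum at $u$. Write $M=V''(u)\ge0$ for the squared-mass matrix and $\Lambda=V''''$ for the quartic tensor.

We adopt the standard tree-level criterion [14]. At energies far above all masses, with gauge couplings neglected, the eigenvalues of the $s$-wave matrix must satisfy $|a_0|\le1/2$. Two-scalar states are symmetric tensors $S$, on which $a_0=-\Lambda/32\pi$. The criterion is therefore

$$
|\Lambda_{ijkl}S_{ij}S_{kl}|\le16\pi\,{\rm tr}\,S^2\qquad\text{for all real symmetric }S.
\tag{10}
$$

This is the criterion used in Refs. [11,12]. No restriction is placed on cubic couplings.

A Ward identity relates $\Lambda$ to the spectrum. For a unit three-vector $n$, put $G_n=\sum n_aG_a$, $t=\sum2n_at_a/v_a$ and $\xi_r=t^ru$, so that $\xi_1=G_n$. Expanding $V'(e^{\tau t}u)=0$ to third order in $\tau$ gives

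$$
M\xi_1=0,\qquad M\xi_2+V'''(\xi_1,\xi_1)=0,\qquad M\xi_3+3V'''(\xi_1,\xi_2)+\Lambda(\xi_1,\xi_1,\xi_1)=0 .
$$

Contracting the third equation with $\xi_1$ and using the first two, we get $\Lambda(G_n^4)\equiv\Lambda(G_n,G_n,G_n,G_n)=3\,\xi_2\cdot M\xi_2$.

Now $P\xi_2=-\sum n_an_bk_{ab}/v$, and $M$ conserves charge. With $n_\perp^2=n_1^2+n_2^2$ it follows that

$$
\Lambda(G_n^4)=3\left[\lambda_Wn_\perp^4+2\lambda_{WZ}n_\perp^2n_3^2+\lambda_Zn_3^4\right],
\tag{11}
$$

$$
\lambda_W=N_{WW}+U_2,\qquad\lambda_{WZ}=N_{WZ}+2U_1,\qquad\lambda_Z=N_{ZZ},
\tag{12}
$$

where

$$
U_1=\frac{m_W^2}{m_Z^2}\sum_l\frac{|F_l|^2m_l^2}{v^2},\qquad
U_2=\sum_k\frac{f_k^2m_k^2}{v^2},\qquad
N_{VV'}=\sum_i\frac{\kappa_V^i\kappa_{V'}^im_i^2}{v^2}.
$$

The indices $l$, $k$ and $i$ label singly charged, doubly charged and neutral bosons, respectively.

Although $N_{WZ}$ may be negative, the direction $n_*=(1,0,1)/\sqrt2$ gives a sum of nonnegative terms:

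$$
\tfrac13\Lambda(G_{n_*}^4)=U_1+\tfrac14U_2+\sum_i\Big(\frac{\kappa_W^i+\kappa_Z^i}{2}\Big)^2\frac{m_i^2}{v^2}.
\tag{13}
$$

### B. Channel selection

#### 1. Arbitrary multiplets

Equation (11) fixes $\Lambda$ on all pairs of Goldstone bosons. The normalized state $G_1G_3$ has expectation value $2\lambda_{WZ}$. On the states $(G_1G_1+G_2G_2)/\sqrt2$ and $G_3G_3$, the diagonal entries are $4\lambda_W$ and $3\lambda_Z$, and the off-diagonal entry is $\sqrt2\lambda_{WZ}$. Equation (10) implies

$$
\lambda_{WZ}\le8\pi,\qquad\lambda_W\le4\pi,\qquad\lambda_Z\le\frac{16\pi}{3},\qquad
2\lambda_{WZ}^2\le(16\pi-4\lambda_W)(16\pi-3\lambda_Z).
\tag{14}
$$

At $\rho=1$, the first two are Eqs. (29) and (19) of Ref. [11].

#### 2. Triplet sectors

Here we set $\rho=1$ and also use channels containing physical Higgs bosons.

By rotating multiplets with equal quantum numbers into one another, we place all nonsinglet VEVs in one doublet, one complex triplet and one real triplet. The Goldstone directions lie in these 13 real fields. Equation (10) holds in particular for tensors $S$ built from them, so all other fields can be ignored.

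Write the doublet as a quaternion $\phi$, with imaginary units $i_a$. Write the triplets as a real $3\times3$ matrix $X_{aA}$, whose third column is the real triplet. Isospin multiplies $\phi$ from the left and rotates the index $a$. Hypercharge multiplies $\phi$ from the right by $e^{\theta i_3}$ and rotates columns 1 and 2.

After rephasing, $\rho=1$ means that the VEVs are $\phi=c_Hv$ and $X=(s_Hv/\sqrt8)\mathbb 1$. The Goldstone direction is

$$
G_n:\qquad\phi=c_H\,n_ai_a,\qquad X=\frac{s_H}{\sqrt2}[n]_\times ,
\tag{15}
$$

where $[n]_\times$ is the matrix of the cross product with $n$.

Define $R(\phi)$ by $\phi\,i_A\bar\phi=\sum_aR_{aA}i_a$, and let $({\rm cof}X)_{aA}=\frac12\epsilon_{abc}\epsilon_{ABC}X_{bB}X_{cC}$. Set $\Gamma=X^TX$, $\Omega=R^T{\rm cof}X$ and

$$
r_1=\Gamma_{11}+\Gamma_{22},\quad r_3=\Gamma_{33},\quad
q_1=\Gamma_{13}^2+\Gamma_{23}^2,\quad q_2=(\Gamma_{11}-\Gamma_{22})^2+4\Gamma_{12}^2 .
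$$

The most general gauge-invariant form of $w(\Phi)\equiv\Lambda(\Phi^4)/16\pi$ is

$$
\begin{aligned}
w={}&\alpha_0|\phi|^4+|\phi|^2(\beta_1r_1+\beta_3r_3)+\gamma_1(\Omega_{11}+\Omega_{22})+\gamma_3\Omega_{33}+\gamma'(\Omega_{12}-\Omega_{21})\\
&+\alpha_1r_3^2+\alpha_2r_1r_3+\alpha_3r_1^2+\alpha_4q_1+\alpha_5q_2 .
\end{aligned}
\tag{16}
$$

To see this, note that the center of $SU(2)_L$ forbids terms odd in $\phi$. The bilinears of $\phi$ are $|\phi|^2$ and $R$, which pair with $\Gamma$ and ${\rm cof}X$, respectively. Quartic isospin invariants of $X$ are quadratic in $\Gamma$. Hypercharge invariance then leaves the terms shown, in agreement with the general potential in Ref. [2].

Let $w[S]=\Lambda_{ijkl}S_{ij}S_{kl}/16\pi$, so that Eq. (10) reads $|w[S]|\le{\rm tr}\,S^2$. For symmetric matrices $\mathsf A$ and $\mathsf B$, a term $(\Phi\cdot\mathsf A\Phi)(\Phi\cdot\mathsf B\Phi)$ in $w$ contributes

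$$
\tfrac13\left[{\rm tr}(\mathsf AS)\,{\rm tr}(\mathsf BS)+2\,{\rm tr}(\mathsf AS\mathsf BS)\right]
\tag{17}
$$

to $w[S]$. We apply this rule to three kinds of channels, using the combinations

$$
e_1=\alpha_1,\quad e_2=3\alpha_2+\alpha_4,\quad e_3=2\alpha_3+\alpha_5,\quad e_4=\alpha_3-2\alpha_5,\quad e_5=2\alpha_2-\alpha_4 .
$$

*Isospin-zero channels.* Let $S$ be diagonal, equal to $\sigma_0$ on $\phi$, to $\sigma_1$ on columns 1 and 2, and to $\sigma_3$ on column 3. Then $w[S]$ is

$$
I(\sigma_0,\sigma_1,\sigma_3)=8\alpha_0\sigma_0^2+8\beta_1\sigma_0\sigma_1+4\beta_3\sigma_0\sigma_3+5e_1\sigma_3^2+2e_2\sigma_1\sigma_3+8e_3\sigma_1^2 ,
$$

and

$$
|I|\le4\sigma_0^2+6\sigma_1^2+3\sigma_3^2 .
\tag{18}
$$

Evaluating this at $(0,0,1)$ and $(0,1,0)$, and taking the difference between $(0,1,\pm\sqrt2)$, gives

$$
|e_1|\le\tfrac35,\qquad|e_3|\le\tfrac34,\qquad|e_2|\le3\sqrt2 .
\tag{19}
$$

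*Isospin-one channels.* The tensors $S_{bB,cC}=\epsilon_{3bc}\epsilon_{3BC}$ and $\epsilon_{3bc}\epsilon_{1BC}$ have ${\rm tr}\,S^2=4$. They give $w[S]=8e_4/3$ and $2e_5/3$, respectively. Hence

$$
|e_4|\le\tfrac32,\qquad|e_5|\le6 .
\tag{20}
$$

*Isospin-one-half channels.* Let $S=\psi+\psi^T$, where $\psi$ pairs the component $X_{bB}$ with the quaternion $x_Bi_bi_B$ and the $x_B$ are real. Then ${\rm tr}\,S^2=6|x|^2$.

The matrix $\mathsf A$ of $R_{aA}$ is the map $\phi\mapsto-i_a\phi\,i_A$. Using $\sum\epsilon_{abc}i_ai_bi_c=-6$, the term $\Omega_{AA'}$ contributes

$$
-\frac13\sum\epsilon_{abc}\epsilon_{A'BC}\,x_Bx_C\,(i_bi_B)\cdot(i_ai_ci_Ci_A)=2\sum_{B,C}\epsilon_{ABC}\epsilon_{A'BC}\,x_Bx_C .
$$

This is diagonal in $A$ and $A'$, so $\gamma'$ drops out. Altogether $w[S]=2J(x)$, with

$$
J(x)=\beta_1(x_1^2+x_2^2)+\beta_3x_3^2+2\gamma_1(x_1+x_2)x_3+2\gamma_3x_1x_2\;\le\;3|x|^2 .
\tag{21}
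$$

### C. Results

#### 1. Arbitrary multiplets

The matrix $N$ is positive semidefinite and $U_2\ge0$, so $-N_{WZ}\le\sqrt{\lambda_W\lambda_Z}$. Equation (14) and the Cauchy–Schwarz inequality give

$$
\sqrt2\,\lambda_{WZ}+\sqrt{12\lambda_W\lambda_Z}\le\sqrt{(16\pi-4\lambda_W)(16\pi-3\lambda_Z)}+\sqrt{4\lambda_W\cdot3\lambda_Z}\le16\pi .
$$

Therefore

$$
2U_1=\lambda_{WZ}-N_{WZ}\le\Big(1-\frac1{\sqrt6}\Big)\lambda_{WZ}+\frac{8\pi}{\sqrt3}.
$$

Inserting $\lambda_{WZ}\le8\pi$, we obtain for any multiplets and any $\rho$

$$
\boxed{\;\frac{m_W^2}{m_Z^2}\sum_l|F_l|^2m_l^2\le4\pi\Big(1+\frac1{\sqrt3}-\frac1{\sqrt6}\Big)v^2=(944\ {\rm GeV})^2\;}
\tag{22}
$$

#### 2. Triplet sectors

On the direction (15), $R=c_H^2(2nn^T-\mathbb 1)$ and ${\rm cof}X=\frac12s_H^2nn^T$. Hence $\Omega=\frac12c_H^2s_H^2nn^T$ and $\Gamma=\frac12s_H^2(\mathbb 1-nn^T)$. For $n=n_*$,

$$
w(G_{n_*})=\alpha_0c_H^4+\frac{c_H^2s_H^2}{4}(3\beta_1+\beta_3+\gamma_1+\gamma_3)+\frac{s_H^4}{16}\Big(e_1+e_2+\frac{19e_3+7e_4}{5}\Big).
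$$

Comparison of coefficients shows that this is a combination of the selected channels:

$$
\begin{aligned}
w(G_{n_*})={}&\frac18I\Big(c_H^2,\frac{s_H^2}{2},\frac{7s_H^2}{16}\Big)+\frac{c_H^2s_H^2}{32}J(2,2,1)\\
&+s_H^4\Big(-\frac{117e_1}{2048}+\frac{e_2}{128}-\frac{e_3}{80}+\frac{7e_4}{80}\Big).
\end{aligned}
\tag{23}
$$

Applying Eqs. (18)–(21) term by term gives

$$
w(G_{n_*})\le\frac{c_H^4}{2}+\frac{27}{32}c_H^2s_H^2+\Big(\frac{531}{2048}+\frac{351}{10240}+\frac{3\sqrt2}{128}+\frac3{320}+\frac{21}{160}\Big)s_H^4 .
\tag{24}
$$

The bracket equals $0.467\ldots<\frac12$, and $\frac{27}{32}<1$. Thus $w(G_{n_*})\le\frac12(c_H^2+s_H^2)^2=\frac12$ for every $s_H$. By Eq. (13), every triplet sector with $\rho=1$ satisfies

$$
\boxed{\;c_W^2\sum_l|F_l|^2m_l^2+\frac14\sum_kf_k^2m_k^2+\sum_i\Big(\frac{\kappa_W^i+\kappa_Z^i}{2}\Big)^2m_i^2\le\frac{8\pi}{3}v^2=(713\ {\rm GeV})^2\;}
\tag{25}
$$

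The direction $n=(1,0,0)$ constrains the doubly charged bosons. There

$$
\begin{aligned}
w(G_1)&=\alpha_0c_H^4+\frac{c_H^2s_H^2}{2}(\beta_1+\beta_3+\gamma_1)+\frac{s_H^4}{4}\Big(e_1+\frac{e_2+3e_3-e_4+e_5}{5}\Big)\\
&=\frac18I\Big(c_H^2,\frac{s_H^2}{4},\frac{s_H^2}{2}\Big)+\frac{c_H^2s_H^2}{4}J(0,1,1)
+s_H^4\Big(\frac{3e_1}{32}+\frac{3e_2}{160}+\frac{7e_3}{80}-\frac{e_4}{20}+\frac{e_5}{20}\Big).
\end{aligned}
$$

The same inequalities give $w(G_1)\le\frac12c_H^4+\frac32c_H^2s_H^2+0.72\,s_H^4\le\frac12(1+s_H^2)$. By Eq. (11),

$$
\sum_kf_k^2m_k^2+\sum_i(\kappa_W^i)^2m_i^2\le\frac{8\pi}{3}(1+s_H^2)\,v^2 .
\tag{26}
$$

For $s_H^2<1/2$ this improves on the value $4\pi v^2$ of Ref. [11].

#### 3. Saturation of the bound

Consider the gauge-invariant renormalizable potential

$$
V=\frac{\lambda_0}{4}(|\phi|^2-v_\phi^2)^2+\frac12\sum_{a,A}M_A^2\left[X_{aA}-\varepsilon R_{aA}(\phi)\right]^2,\qquad M_1=M_2,\quad\lambda_0>0 .
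\tag{27}
$$

Its global minimum is $\phi=v_\phi$, $X=\varepsilon v_\phi^2\mathbb 1$. Thus $\rho=1$, and all physical scalars are massive.

The only quartic term is $\lambda|\phi|^4/4$, with $\lambda=\lambda_0+2\varepsilon^2\sum_AM_A^2$. The nonzero eigenvalues of $\Lambda$ are $12\lambda$ and $4\lambda$, so Eq. (10) allows $\lambda=4\pi/3$.

The vector $k_{13}$ has only the components $X_{13}=X_{31}=-2\varepsilon v_\phi^2/v$. Therefore

$$
U_1=4\varepsilon^2(M_1^2+M_3^2)\,v_\phi^4/v^4 .
$$

Now let $M_3\to\infty$ and $\varepsilon\to0$, keeping $v$, $M_1$, $\lambda_0$ and $\lambda=4\pi/3$ fixed. The light neutral boson $h$ acquires standard couplings and $m_h^2=2\lambda_0v^2$, while

$$
U_1\to2(\lambda-\lambda_0)=\frac{8\pi}{3}-\frac{m_h^2}{v^2}.
\tag{28}
$$

Only one singly charged boson becomes heavy. The other does not contribute to $U_1$ in the limit, since all $F_l\to0$. Equation (25) is thus saturated by $h$ and a single $H^\pm$, and its constant cannot be lowered.

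The same constant is asymptotically optimal for arbitrary multiplets at $\rho=1$. Write $G_{n_*}=c_HD+s_HE$, where $D$ is a unit doublet vector and $E$ is a unit vector orthogonal to all doublets. The isospin-zero channel of that doublet gives $\Lambda(D^4)\le8\pi$. Equation (10) also gives

$$
|\Lambda(D^3E)|,\ |\Lambda(DE^3)|\le8\sqrt2\pi,\qquad|\Lambda(D^2E^2)|\le8\pi,\qquad|\Lambda(E^4)|\le16\pi .
$$

Expanding $\Lambda(G_{n_*}^4)$, we find that Eq. (25) holds with its right side multiplied by $1+4\sqrt2s_H+4s_H^2$. By Eq. (9), this factor tends to one as $\sum|F_l|^2\to0$.

## IV. Discussions

We use $c_W^2=0.777$ and take the 125 GeV boson to have $\kappa_W=\kappa_Z=1$. In the mass bounds we set $\rho=1$.

### A. $pp\to W^\pm Z^0X\to H^\pm X$

The production rate is proportional to $|F|^2$. For each $H^\pm$, Eqs. (25) and (22) give

$$
|F|^2\lesssim\Big(\frac{1\ {\rm TeV}}{m_{H^\pm}}\Big)^2\times
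\begin{cases}0.63&\text{(triplet sectors)},\\ 1.15&\text{(arbitrary multiplets)}.\end{cases}
\tag{29}
$$

In triplet sectors this means $c_W|F|\lesssim0.35$ at 2 TeV and $0.23$ at 3 TeV, for any branching ratios. These masses are beyond the range of the ATLAS limit on $\sin\theta_H$ [8]. Below 1.5 TeV that limit is stronger, when its assumptions apply.

If the indefinite neutral term in Ref. [11] were simply dropped, one would obtain $U_1\le4\pi$. Equation (25) is stronger by a factor of $3/2$ and needs no such assumption.

In the GM model, the neutral fiveplet boson has $(\kappa_W+\kappa_Z)^2/4=s_H^2/12$. Equation (25) becomes

$$
\kappa_h^2m_h^2+\kappa_H^2m_H^2+\tfrac43s_H^2m_5^2\le\tfrac{8\pi}{3}v^2 ,
$$

where $h$ and $H$ are the custodial singlets and $m_5$ is the fiveplet mass. This is Eq. (44) of Ref. [12] with $16\pi/5$ replaced by $8\pi/3$. The analytic limit on $s_Hm_5$ falls from 667 to 608 GeV. Numerical scans that impose all unitarity conditions in this particular model [13] necessarily respect it.

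The model (27) reaches $c_W|F|m_{H^\pm}=702$ GeV. The custodial bounds therefore fail once the potential breaks that symmetry, even at $\rho=1$.

### B. $pp\to W^\pm W^\pm X\to H^{\pm\pm}X$

Without a doubly charged boson coupled to $WW$, Eq. (7) puts $|F|^2$ more than thirty times below the smallest value required in Ref. [5]. A tree-level signal of the required size thus implies a same-sign partner.

This partner cannot be arbitrarily heavy. Equations (8) and (14) show that the lightest $H^{\pm\pm}$ with $f\ne0$ satisfies

$$
m_{H^{\pm\pm}}^2\le\frac{4\pi v^2\,y_{\max}}{c_W^2|F|^2}.
\tag{30}
$$

Unitarity of the gauge interactions restricts complex multiplets to $j\le7/2$ [15], so $y_{\max}\le7/2$. In triplet sectors, Eq. (26) with $\sum f_k^2=s_H^2\ge c_W^2|F|^2$ gives the stronger result

$$
m_{H^{\pm\pm}}^2\le\frac{8\pi v^2/3-m_h^2}{c_W^2|F|^2}+\frac{8\pi v^2}{3}.
\tag{31}
$$

**Table I.** Upper bounds in TeV from Eqs. (29)–(31), for four of the threshold values found in Ref. [5].

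| $\lvert F\rvert^2$ | 0.044 | 0.11 | 0.23 | 0.34 |
|---|---|---|---|---|
| $m_{H^\pm}$, triplet sectors | 3.79 | 2.40 | 1.66 | 1.37 |
| $m_{H^\pm}$, arbitrary multiplets | 5.10 | 3.23 | 2.23 | 1.84 |
| $m_{H^{\pm\pm}}$, triplet sectors | 3.86 | 2.50 | 1.81 | 1.54 |
| $m_{H^{\pm\pm}}$, $y_{\max}\le7/2$ | 8.83 | 5.59 | 3.86 | 3.18 |

The sum rule also turns same-sign fusion into a measurement of the vertex. If there is only one doubly charged boson, it has a definite hypercharge $Y$, and

$$
c_W^2\sum_l|F_l|^2=Yf^2+\frac{\rho-1}{\rho^2}.
$$

The ATLAS same-sign search alone excludes $f>0.11$–$0.42$ at 95% CL for $m_{H^{\pm\pm}}=200$–$1500$ GeV, assuming that $H^{\pm\pm}$ decays only into $W^\pm W^\pm$ [7]. We take $Y=1$ and $|\rho-1|\le10^{-3}$, and neglect any $H^\pm$ contribution to that analysis. Then

$$
\sum_l|F_l|^2\lesssim0.017\text{–}0.23 ,
\tag{32}
$$

depending on $m_{H^{\pm\pm}}$.

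This limit holds for any number of singly charged bosons, with any masses and decay modes. Even its weakest end is at or below the values $0.23$–$0.34$ required for the $jj\ell\nu$ mode in Ref. [5]. If the doubly charged boson of a triplet sector is instead heavier than 1.5 TeV, Eq. (26) gives $\sum|F_l|^2<0.37$.

## V. Conclusions

We have bounded the tree-level $H^\pm W^\mp Z^0$ vertex in general renormalizable Higgs sectors. Its total strength is fixed by the rho parameter and the gauge couplings of the doubly charged bosons, through Eq. (7). A tree-level vertex large enough for the $WZ$ fusion analysis of Ref. [5] requires a doubly charged boson below the masses in Table I.

Perturbative unitarity limits $(m_W/m_Z)|F|m_{H^\pm}$ to 944 GeV for arbitrary multiplets. For triplet sectors with $\rho=1$ the optimal limit is 713 GeV, or 702 GeV once the observed Higgs boson is included. We have not shown that 944 GeV is optimal. Loop-induced vertices and extended gauge groups lie outside our analysis, and we have not improved the detector-level sensitivity of the searches.
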